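# Parabolic equations of Fabes–Kenig–Serapioni type: a short proof by averaging over the size of the coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Phan's theorem on weighted $W^{1,p}$ solvability for parabolic equations whose coefficients degenerate like a Muckenhoupt weight. We freeze the size of the coefficients at a level $e^k$ on the whole domain, apply a uniformly parabolic estimate with a weight concentrated near that level, and integrate in $k$. The proof gives a constant independent of the time interval and does not need symmetric coefficients.

## 1. The theorem

Let $\Omega\subset\mathbb R^n$ be a bounded $C^1$ domain and $\Omega_T=\Omega\times(0,T]$, where $0<T<\infty$. We study

$$u_t-\operatorname{div}(\mathbf A\nabla u)=\operatorname{div}(\beta F)\ \text{ in }\Omega_T,\qquad u=0\ \text{ on the parabolic boundary}.\tag{1}$$

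Here $\beta=\beta(x)$ is a weight on $\mathbb R^n$, and the measurable matrix $\mathbf A(x,t)$ satisfies

$$\mathbf A\xi\cdot\xi\ge\nu\beta|\xi|^2,\qquad |\mathbf A|\le\nu^{-1}\beta .\tag{2}$$

We write $(f)_U$ for the Lebesgue average of $f$ over $U$. The Muckenhoupt constant is $[\beta]_{A_q}=\sup_B(\beta)_B(\beta^{-1/(q-1)})_B^{q-1}$, the supremum being over balls.

Let $W_0^{1,p}(\Omega,\beta)$ be the closure of $C_c^\infty(\Omega)$ in the norm $\|f\|_{L^p(\Omega,\beta)}+\|\nabla f\|_{L^p(\Omega,\beta)}$. Let $W^{-1,p}(\Omega,\beta)$ be the dual of $W_0^{1,p'}(\Omega,\beta)$, viewed as a space of distributions. The space $\mathcal W_*^{1,p}$ is the closure of the restrictions to $\Omega_T$ of functions in $C_c^\infty(\Omega\times(0,\infty))$, in the norm

$$\|u\|_{L^p(0,T;W^{1,p}(\Omega,\beta))}+\|u_t\|_{L^p(0,T;W^{-1,p}(\Omega,\beta))}.$$

A function $u\in\mathcal W_*^{1,p}$ is a *weak solution* of (1) if

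$$\int_{\Omega_T}u\varphi_t=\int_{\Omega_T}(\mathbf A\nabla u+\beta F)\cdot\nabla\varphi\qquad\text{for all }\varphi\in C_c^\infty(\Omega\times[0,T)).\tag{3}$$

Put $n_0=\max\{n-1,1\}$ and $\Omega_\rho(x)=\Omega\cap B_\rho(x)$. The oscillation hypothesis is that, for all $x\in\Omega$, $0<\rho<R_0$ and $t_0\in(0,T]$,

$$\int_J\int_U|\mathbf A-(\mathbf A)_U(t)|^2\beta^{-1}\le\delta^2|J|\int_U\beta,\tag{4}$$

where

$$U=\Omega_\rho(x),\qquad h=\rho^2(\beta^{-n_0})_{B_\rho(x)}^{1/n_0},\qquad J=(t_0-h,t_0]\cap(0,T].$$

This is the condition $[[\mathbf A]]_{\rm BMO}(\Omega_T,R_0)\le\delta$ of [P].

**Theorem 1.** *Let $\nu\in(0,1)$, $M_0\ge1$, $1<p<\infty$ and $q_p=\min\{p,1+1/n_0\}$. There is $\delta=\delta(n,\nu,p,M_0)>0$ with the following property. Assume (2), $[\beta]_{A_{q_p}}\le M_0$, and (4) for some $R_0\in(0,1)$. Then for every $F\in L^p(\Omega_T,\beta)^n$, problem (1) has a unique weak solution $u\in\mathcal W_*^{1,p}$, and*

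$$\|u\|_{\mathcal W_*^{1,p}}\le N\|F\|_{L^p(\Omega_T,\beta)},\qquad N=N(n,\nu,p,M_0,R_0,\Omega).$$

### Previous work

Equations satisfying (2) go back to Fabes, Kenig and Serapioni [FKS]. The elliptic analogue of Theorem 1 is due to Cao, Mengesha and Phan [CMP]. Theorem 1 is Phan's main theorem [P, Theorem 1.1]. There $\mathbf A$ is symmetric, and $N$ also depends on $T/\|\beta^{-1}\|_{L^{n_0}(\Omega)}$.

Phan's proof is the only one I know of. It uses:

- a quasi-metric built from cylinders adapted to $\beta$;
- Sobolev and interpolation inequalities between weighted and unweighted norms;
- a regularity theorem for frozen equations below the energy class;
- four compactness arguments with varying weights;
- a level-set argument on the adapted cylinders.

A similar scheme is used for related equations in [FP1, FP2].

### What is new

The proof below uses none of these steps. It also bypasses the local estimates [P, Theorems 1.2 and 1.3], which we do not reprove.

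The idea is as follows. The size of $\mathbf A$ is $e^{b(x)}$, where $b$ has small mean oscillation. If we replace this size by a constant $e^k$ on all of $\Omega_T$, one dilation of time makes the equation uniformly parabolic. The error is small where $b$ is close to $k$. For large $s$, the weight $e^{-2s|b-k|}$ concentrates on that set, and it is admissible in the uniformly parabolic estimate when $s\delta$ is small. Integrating in $k$ makes the error a small multiple of the left side.

This argument occupies Section 3. The uniformly parabolic estimate is of a standard type (see [K, DK2, CK]), but we prove it in Section 5. Thus, apart from the $L^2$ energy theory, the only PDE results we quote concern the heat equation.

Small oscillation of the logarithm of the coefficients was used for elliptic equations in [BDGP], and was derived from the condition of [CMP] in [BBDL]. The use of exponentials of BMO functions as auxiliary weights goes back to [CRW].

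## 2. Notation and standard tools

Constants $C$ depend only on $n,\nu,p,M_0$. Constants $N$ may also depend on $\Omega$ and $R_0$. Note that $[\beta]_{A_2}$, $[\beta]_{A_p}$ and $[\beta]_{A_{1+1/n_0}}$ are all at most $M_0$.

A matrix $a$ is *$\kappa$-elliptic* if $a\xi\cdot\xi\ge\kappa|\xi|^2$ and $|a|\le\kappa^{-1}$ in the operator norm. The identity matrix is $\mathbb I$. We measure mean oscillation by

$$\operatorname{osc}_Uf=|U|^{-2}\int_U\int_U|f(x)-f(y)|\,dx\,dy .$$

Thus $(|f-(f)_U|)_U\le\operatorname{osc}_Uf\le2(|f-c|)_U$ for every constant $c$. For $\phi$ on $\Omega$ and $a$ on $\Omega\times(0,S]$, put

$$[\phi]_R=\sup\operatorname{osc}_{\Omega_\rho(x)}\phi,\qquad [a]_R=\sup\frac1{|J|+\rho^2}\int_J\operatorname{osc}_{\Omega_\rho(x)}a(\cdot,t)\,dt .$$

The suprema are over $x\in\Omega$, $0<\rho\le R$ and intervals $J\subset(0,S]$. The unweighted solution space is

$$X_S=\{u\in L^p(0,S;W_0^{1,p}(\Omega)):\ u_t\in L^p(0,S;W^{-1,p}(\Omega)),\ u(0)=0\}.$$

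We quote three classical facts.

**(F1) The heat equation.** The operator $\partial_t-\Delta$ maps $X_T$ onto $L^p(0,T;W^{-1,p}(\Omega))$; see [BW] or [DK1, Theorem 2.10]. We also use its interior $W_q^{2,1}$ estimates and the parabolic Sobolev embedding [LSU].

**(F2) John–Nirenberg** [JN]. There is $c_n>0$ such that, if $\operatorname{osc}_{K'}\phi\le c_n$ for all subcubes $K'$ of a cube $K$, then $(e^{|\phi-(\phi)_K|})_K\le2$.

**(F3) Muckenhoupt and Fefferman–Stein** (see [DK2, Theorems 2.2 and 2.3]). Let $D$ be $\mathbb R^n$, or the product of a cube and a time half-line with the parabolic distance. Let $Mf(z)$ and $f^\#(z)$ be the suprema of $(|f|)_B$ and $\operatorname{osc}_Bf$ over the balls $B$ of $D$ containing $z$. If $1<q<\infty$, $\omega\in A_q(D)$ and $f\in L^q(\omega)$, then

$$\|Mf\|_{L^q(\omega)}\le c\|f\|_{L^q(\omega)},\qquad \|f\|_{L^q(\omega)}\le c\|f^\#\|_{L^q(\omega)}.$$

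Here $c$ depends only on $n$, $q$ and a bound for $[\omega]_{A_q}$.

**Charts.** Let $\gamma\in(0,1)$ and $R>0$. Since $\partial\Omega$ is $C^1$, we can cover $\overline\Omega$ by finitely many open sets $O$ of the following kind. There are a cube $K=(0,\ell)^n$ with $2n\ell<R$, and a map $\Phi$, such that:

- $\Phi$ is a $C^1$ shear $y\mapsto(y',y_n+\psi(y'))$ with $|\nabla\psi|\le\gamma$, followed by a rigid motion;
- $O\cap\Omega\subset\Phi(K)\subset\Omega$;
- $\Phi^{-1}(O\cap\Omega)$ has positive distance from every face of $K$ other than $\{y_n=0\}$.

The map $\Phi$ preserves volume and is $2$-Lipschitz. Let $K'$ be a subcube of $K$, or a set $K\cap B_r(y)$ with $y\in K$. Take $x\in\Phi(K')$ and $\rho=2\operatorname{diam}K'<R$. Then $\Phi(K')$ is a subset of $\Omega_\rho(x)$ of comparable measure, so

$$\operatorname{osc}_{K'}(f\circ\Phi)\le C(n)\operatorname{osc}_{\Omega_\rho(x)}f.\tag{5}$$

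Here is the uniformly parabolic estimate, proved in Section 5.

**Proposition 2.** *Let $p>2$ and $\kappa\in(0,1)$. There are $\gamma,C_0>0$, depending only on $n,p,\kappa$, with the following property. Let $a$ be $\kappa$-elliptic on $\Omega\times(0,S]$ and let $\phi\in L^\infty(\Omega)$, with $[a]_R\le\gamma$ and $[\phi]_R\le\gamma$. If $u\in X_S$ solves $u_t-\operatorname{div}(a\nabla u)=\operatorname{div}G$ with $G\in L^p$, then*

$$\int|\nabla u|^pe^\phi\le C_0\int|G|^pe^\phi+N_0\int|u|^pe^\phi .$$

*The integrals are over $\Omega\times(0,S]$, and $N_0=N_0(n,p,\kappa,\Omega,R)$ does not depend on $S$.*

We also need the usual weighted Poincaré inequality, in the following form.

**Lemma 3.** *Let $1<q<\infty$ and $[\omega]_{A_q}\le M_1$. If $f\in W_0^{1,1}(\Omega)$ and $\nabla f\in L^q(\Omega,\omega)$, then $f\in W_0^{1,q}(\Omega,\omega)$ and $\|f\|_{L^q(\omega)}\le c(q,M_1,\Omega)\|\nabla f\|_{L^q(\omega)}$.*

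*Proof.* Extend $f$ by zero and put $d(x)=\operatorname{dist}(x,\partial\Omega)$. For $x\in\Omega$, the function $f$ vanishes on a fixed fraction of $B_{2d(x)}(x)$. The potential estimate [GT, Lemma 7.16] therefore gives the pointwise Hardy inequality (cf. [H])

$$|f(x)|\le c\int_{B_{2d(x)}(x)}\frac{|\nabla f(y)|}{|x-y|^{n-1}}\,dy\le c\,d(x)\,M(\nabla f)(x)\quad\text{a.e.}$$

By (F3), $\|f/d\|_{L^q(\omega)}\le c\|\nabla f\|_{L^q(\omega)}$, which implies the inequality. It also shows that cutting $f$ off near $\partial\Omega$ approximates it in $W^{1,q}(\Omega,\omega)$. Mollifications of the cut-off functions converge in this norm, by (F3) and dominated convergence. ∎

## 3. Averaging over the size of the coefficients

Fix $R=R(\Omega,R_0)<R_0$ such that $|\Omega_\rho(x)|\ge|B_\rho|/4$ for $x\in\Omega$ and $\rho\le R$. Define

$$w(x)=\frac1T\int_0^T\mathbf A(x,t)e_1\cdot e_1\,dt,\qquad b=\log w,\qquad a=\mathbf A/w .$$

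Then $\nu\beta\le w\le\nu^{-1}\beta$ on $\Omega$, and $a$ is $\kappa$-elliptic with $\kappa=\nu^2$. The next lemma is our only use of (4).

**Lemma 4.** (i) $[b]_R\le C\delta$.

(ii) *Let $k\in\mathbb R$, and let $\chi:\mathbb R\to[0,1]$ be $2$-Lipschitz and vanish outside $[k-1,k+1]$. Then the $\kappa$-elliptic matrix $a^\chi=\mathbb I+\chi(b)(a-\mathbb I)$ satisfies*

$$\int_J\operatorname{osc}_{\Omega_\rho(x)}a^\chi\,dt\le C\delta\,(|J|+e^{-k}\rho^2)$$

*for all $x\in\Omega$, $\rho\le R$ and intervals $J\subset(0,T]$.*

*Proof.* Let $U$ and $h$ be as in (4), and put $c=\log(w)_U$. The interval $(0,T]$ is a disjoint union of intervals of the kind allowed in (4). Summing (4) over them and using Jensen's inequality in $t$ gives

$$\left(\frac{|w-(w)_U|^2}{w\,(w)_U}\right)_U\le\nu^{-2}\delta^2 .$$

By Cauchy–Schwarz and the inequality $|\log y|\le|y-1|/\sqrt y$,

$$(|b-c|)_U\le\delta/\nu,\qquad (|w-(w)_U|)_U\le(\delta/\nu)(w)_U.\tag{6}$$

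This proves (i).

An arbitrary interval $J\subset(0,T]$ is covered by intervals allowed in (4) of total length at most $|J|+h$. By Cauchy–Schwarz,

$$\int_J(|\mathbf A-(\mathbf A)_U|)_U\,dt\le\delta(\beta)_U(|J|+h).$$

Moreover, $h\le M_0\rho^2/(\beta)_{B_\rho(x)}\le Ce^{-c}\rho^2$. The matrix $\bar a(t)=(\mathbf A)_U(t)/(w)_U$ satisfies

$$(w)_U(a-\bar a)=\mathbf A-(\mathbf A)_U-(w-(w)_U)\,a .$$

Together with (6), these facts give

$$\int_J(|a-\bar a|)_U\,dt\le C\delta(|J|+e^{-c}\rho^2).\tag{7}$$

Now subtract from $a^\chi$ a matrix that depends only on $t$:

$$a^\chi-\big[\mathbb I+\chi(c)(\bar a-\mathbb I)\big]=(\chi(b)-\chi(c))(a-\mathbb I)+\chi(c)(a-\bar a).$$

By (6), the first term contributes at most $C\delta|J|$. The second vanishes unless $|c-k|\le1$, and in that case (7) gives the required bound. ∎

To keep all integrals finite, we truncate. For real $m\ge0$ put

$$b_m=\max\{-m,\min\{b,m\}\},\qquad w_m=e^{b_m},\qquad \theta_m(y)=\min\{1,(m-|y|)_+\},$$

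$$\mathbf A_m=w_m\big[\mathbb I+\theta_m(b)(a-\mathbb I)\big].$$

Then $\mathbf A_m/w_m$ is $\kappa$-elliptic, $\mathbf A_0=\mathbb I$, and $\mathbf A_m=\mathbf A$ where $|b|\le m-1$. The map $m\mapsto\mathbf A_m$ is continuous into $L^\infty$.

**Proposition 5.** *Let $p\ge2$, and let $\delta$ be small in terms of $n,\nu,p,M_0$. If $u\in X_T$ solves $u_t-\operatorname{div}(\mathbf A_m\nabla u)=\operatorname{div}(w_mF)$ with $F\in L^p(\Omega_T)^n$, then*

$$\int_{\Omega_T}|\nabla u|^pw_m\le N\int_{\Omega_T}|F|^pw_m,$$

*with $N$ independent of $m$ and $T$.*

*Proof.* **Step 1: the zero-order term.** Test the equation with $|u|^{p-2}u\in L^{p'}(0,T;W_0^{1,p'}(\Omega))$. The time term is nonnegative, so Cauchy–Schwarz gives

$$\int|u|^{p-2}|\nabla u|^2w_m\le\kappa^{-2}\int|u|^{p-2}|F|^2w_m .$$

For $p=2$ we are done, so assume $p>2$.

The weight $w_m$ is comparable, within a factor $\nu^{-1}$, to $\beta_m=\max\{e^{-m},\min\{\beta,e^m\}\}$. We have $[\beta_m]_{A_2}\le M_0+2$. Indeed, for any weight $\omega$ and $\lambda>0$,

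$$(\min\{\omega,\lambda\})_B\,(\max\{\omega^{-1},\lambda^{-1}\})_B\le(\omega)_B(\omega^{-1})_B+1,$$

and the same bound applies to $\omega^{-1}$. Lemma 3, with $q=2$ and $f=|u(\cdot,t)|^{p/2}$, now gives $\int|u|^pw_m\le N\int|u|^{p-2}|F|^2w_m$. By Hölder's inequality,

$$\int|u|^pw_m\le N\int|F|^pw_m.\tag{8}$$

**Step 2: freezing the size.** Fix $k\in\mathbb R$ and put

$$\eta(x)=b_m(x)-k,\qquad \chi(y)=\theta_m(y)(1-|y-k|)_+ .$$

Since $b=b_m$ wherever $\theta_m(b)\ne0$, we have $|\theta_m(b)-\chi(b)|\le|\eta|$. Hence

$$|e^{-k}\mathbf A_m-a^\chi|\le C|e^\eta-1|+C|\eta|\le C|\eta|e^{|\eta|}.$$

Rewrite the equation as

$$e^{-k}u_t-\operatorname{div}(a^\chi\nabla u)=\operatorname{div}G,\qquad G=e^\eta F+(e^{-k}\mathbf A_m-a^\chi)\nabla u .$$

Then $|G|\le Ce^{|\eta|}(|F|+|\eta||\nabla u|)$.

In the time variable $e^kt$, this equation has the form required in Proposition 2, and Lemma 4(ii) says that $[a^\chi]_R\le C\delta$. Take $\phi=-2s|\eta|$, with $s\ge p+1$ to be chosen. It is bounded, and $[\phi]_R\le2s[b]_R\le Cs\delta$. Provided that $Cs\delta\le\gamma$, Proposition 2 applies for every $k$ and $m$, with the same constants.

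Return to the original time variable and multiply the resulting inequality by the number $e^k=w_me^{-\eta}$. Since $s\ge p+1$, we obtain

$$\int_{\Omega_T}|\nabla u|^pe^{-3s|\eta|}w_m\le\int_{\Omega_T}\Big(C|F|^p+C|\eta|^p|\nabla u|^p+N|u|^p\Big)e^{-s|\eta|}w_m,\tag{9}$$

where $C$ and $N$ do not depend on $k$, $m$ or $s$.

**Step 3: averaging.** Integrate (9) over $k\in\mathbb R$. For fixed $x$, the variable $\eta=b_m(x)-k$ runs over $\mathbb R$, and

$$\int_{\mathbb R} e^{-s|\eta|}d\eta=\frac2s,\qquad \int_{\mathbb R}|\eta|^pe^{-s|\eta|}d\eta=\frac{2\Gamma(p+1)}{s^{p+1}} .$$

Fubini's theorem gives

$$\int|\nabla u|^pw_m\le C\int|F|^pw_m+\frac{C_1}{s^p}\int|\nabla u|^pw_m+N\int|u|^pw_m,$$

with $C_1=C_1(n,\nu,p)$. Choose $s\ge p+1$ with $s^p\ge2C_1$, and then $\delta$ with $Cs\delta\le\gamma$. Absorb the middle term and use (8). ∎

## 4. Proof of Theorem 1

Put $\sigma=n+p+p'$. For $\delta$ small, Lemma 4(i), (5) and (F2), applied in each chart, give

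$$e^{\sigma|b|}\in L^1(\Omega).\tag{10}$$

We use this only qualitatively. For $q\in\{p,p',2\}$, it follows from (10) and the inequalities of Hölder and Sobolev that

$$W_0^{1,q}(\Omega,\beta)\hookrightarrow W_0^{1,q\sigma/(\sigma+1)}(\Omega)\hookrightarrow L^q(\Omega).$$

Applying this to both $q$ and $q'$ shows that

$$W_0^{1,q}(\Omega,\beta)\hookrightarrow W^{-1,q}(\Omega,\beta).\tag{11}$$

Also, $\mathcal W_*^{1,q_2}\hookrightarrow\mathcal W_*^{1,q_1}$ when $q_1\le q_2$ are among these exponents, because $\beta\in L^1(\Omega)$.

It suffices throughout to estimate $\nabla u$. Lemma 3 then controls $u$, and the equation gives

$$\|u_t\|_{L^p(0,T;W^{-1,p}(\Omega,\beta))}\le\nu^{-1}\|\nabla u\|_{L^p(\beta)}+\|F\|_{L^p(\beta)}.$$

### Existence for $p\ge2$

The operators $\partial_t-\operatorname{div}(\mathbf A_m\nabla\,\cdot):X_T\to L^p(0,T;W^{-1,p}(\Omega))$ depend continuously on $m$. By Proposition 5 they are bounded below, uniformly for $m$ in bounded intervals. The operator with $m=0$ is onto by (F1). By the method of continuity, all of them are onto.

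Given $F\in L^p(\Omega_T,\beta)^n$, let $u_m\in X_T$ solve

$$\partial_tu_m-\operatorname{div}(\mathbf A_m\nabla u_m)=\operatorname{div}\big(\mathbf 1_{\{|b|\le m\}}\beta F\big).$$

Proposition 5 gives $\int|\nabla u_m|^pw_m\le N\int|F|^p\beta$. By (10), the functions $w_m^{-1/p}$ are bounded in $L^6(\Omega)$. By Hölder's inequality, $u_m$ is therefore bounded in $L^{3/2}(0,T;W_0^{1,3/2}(\Omega))$. Let $u$ be a weak limit along a sequence $m\to\infty$.

Since $|\mathbf A_m|\le Ce^{|b|}$, dominated convergence gives $\mathbf A_m\to\mathbf A$ in $L^3(\Omega_T)$. Hence $u$ satisfies (3). On $\{|b|\le j\}$ we have $w_m=w$ for $m\ge j$. Weak lower semicontinuity on this set, followed by $j\to\infty$, gives

$$\|\nabla u\|_{L^p(\beta)}\le N\|F\|_{L^p(\beta)}.\tag{12}$$

By Lemma 3, $u\in L^p(0,T;V)$, where $V=W_0^{1,p}(\Omega,\beta)$.

It remains to check that $u\in\mathcal W_*^{1,p}$. Extend $u$ and $\mathbf A\nabla u+\beta F$ by zero to $t<0$. By (3), the equation holds on $\Omega\times(-\infty,T)$. Mollify $u$ in time with kernels supported in $(\varepsilon,2\varepsilon)$. The resulting functions lie in $C^1([0,T];V)$, vanish near $t=0$, and converge to $u$ in the norm of $\mathcal W_*^{1,p}$. Each of them is a limit in $C^1([0,T];V)$ of finite sums $\sum c_i(t)\varphi_i(x)$, with $c_i\in C_c^\infty(0,\infty)$ and $\varphi_i\in C_c^\infty(\Omega)$. By (11), these sums also converge in the norm of $\mathcal W_*^{1,p}$.

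### Uniqueness, and the case $p<2$

Let $1<p\le2$, and take $\delta$ small enough for the exponents $2$ and $p'$. Let $u\in\mathcal W_*^{1,p}$ be any weak solution of (1), and let $G\in L^{p'}(\Omega_T,\beta)^n$.

The conclusions of Lemma 4 are unchanged when $a(x,t)$ is replaced by $a(x,T-t)^\top$. So the existence proof applies to the adjoint problem. It gives $v$ with $v(\cdot,T-\cdot)\in\mathcal W_*^{1,p'}$ and

$$-v_t-\operatorname{div}(\mathbf A^\top\nabla v)=\operatorname{div}(\beta G),\qquad \|\nabla v\|_{L^{p'}(\beta)}\le N\|G\|_{L^{p'}(\beta)}.$$

The identity $\int_0^T(\langle u_t,v\rangle+\langle v_t,u\rangle)\,dt=0$ holds for the smooth functions that define the two spaces, and hence for $u$ and $v$. Substituting the two equations gives

$$\int_{\Omega_T}\beta\,G\cdot\nabla u=\int_{\Omega_T}\beta\,F\cdot\nabla v .$$

Taking the supremum over $\|G\|_{L^{p'}(\beta)}\le1$ proves (12) for every weak solution. This gives uniqueness for $p\le2$. Uniqueness for $p>2$ follows from $\mathcal W_*^{1,p}\subset\mathcal W_*^{1,2}$.

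Finally, let $p<2$ and approximate $F$ in $L^p(\beta)$ by fields $F_j\in L^2(\beta)$. The corresponding solutions lie in $\mathcal W_*^{1,2}\subset\mathcal W_*^{1,p}$. By (12) they form a Cauchy sequence in $\mathcal W_*^{1,p}$, and its limit is the required solution. ∎

## 5. The uniformly parabolic estimate

We prove Proposition 2 by Krylov's sharp-function argument [K]. Nothing in this section involves $\beta$, and no novelty is claimed for it. Here $C$ depends only on $n,p,\kappa$, and $N$ may also depend on $\Omega$ and $R$.

**Lemma 6.** *Let $\bar a=\bar a(t)$ be $\kappa$-elliptic, let $y\in\mathbb R^n_+$, and put $P_r=(B_r(y)\cap\mathbb R^n_+)\times(-r^2,0)$. Let $v$ be an energy solution of $v_t=\operatorname{div}(\bar a\nabla v)$ in $P_1$ that vanishes on $B_1(y)\cap\partial\mathbb R^n_+$. Then, for the parabolic distance,*

$$[\nabla v]_{C^{1/2}(P_{1/4})}\le C\|\nabla v\|_{L^2(P_1)}.$$

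*Proof.* We work in $P_{1/2}$, and may assume $\|v\|_{L^2(P_{1/2})}\le C\|\nabla v\|_{L^2(P_1)}$. If $y_n<1/2$, this follows from the boundary condition. Otherwise $B_{1/2}(y)\subset\mathbb R^n_+$, and we may subtract a constant from $v$. The bound then follows from the spatial Poincaré inequality and from $|\frac d{dt}\int v\varphi|\le C\|\nabla v(t)\|_{L^2}$, for a fixed bump function $\varphi$.

Let $f=\partial_1^{\alpha_1}\cdots\partial_{n-1}^{\alpha_{n-1}}v$ be any tangential derivative, including $v$ itself. By difference quotients and Caccioppoli's inequality, $f$ solves the same problem, and $f,\nabla f$ are controlled in $L^2(P_r)$ for each $r<1/2$.

The function $f_t-\bar a_{nn}\Delta f$ is a linear combination, with bounded coefficients, of the derivatives $\partial_i\partial_jf$ with $j<n$. The time change $d\tau=\bar a_{nn}(t)\,dt$ and odd reflection across $\partial\mathbb R^n_+$ allow us to apply the interior estimates for the heat equation. Thus, if all the $\nabla f$ are controlled in $L^q(P_r)$ for $r<1/2$, then all the $f$ are controlled in $W_q^{2,1}(P_r)$ for $r<1/2$.

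Start from $q=2$. Finitely many applications of the parabolic Sobolev embedding reach an exponent $q>2(n+2)$, for which the $W_q^{2,1}$ norm of $v$ controls $[\nabla v]_{C^{1/2}}$. Only finitely many derivatives are involved. ∎

*Proof of Proposition 2.* **Localization.** Take charts as in Section 2, with $\gamma$ to be fixed below. Choose nonnegative $\zeta_j\in C_c^1(O_j)$ with $\sum\zeta_j^p=1$ on $\Omega$. Fix one chart and drop the index. The function $v=(\zeta u)\circ\Phi$ vanishes on $\partial K$ and solves

$$v_t-\operatorname{div}(\tilde a\nabla v)=\operatorname{div}H+g,$$

where $\tilde a=(D\Phi)^{-1}(a\circ\Phi)(D\Phi)^{-\top}$ is $\kappa/4$-elliptic and

$$H=(D\Phi)^{-1}\big[(\zeta G-u\,a\nabla\zeta)\circ\Phi\big],\qquad g=-\big[(G+a\nabla u)\cdot\nabla\zeta\big]\circ\Phi .$$

For $t<0$, set $v,H,g$ equal to zero and $\tilde a=\mathbb I$. The equation then holds on $D=K\times(-\infty,S)$.

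Consider the cylinders $Q_r=(K\cap B_r(y))\times(t_0-r^2,t_0)$ with $y\in K$, $t_0\le S$ and $r>0$. Each lies in a ball of $D$ of comparable measure, and conversely. So we may define the maximal and sharp functions in (F3) using these cylinders.

The matrix $D\Phi$ is within $\gamma$ of a constant orthogonal matrix. Hence (5) and $[a]_R\le\gamma$ give, for every cylinder,

$$(|\tilde a-\bar a|)_{Q_r}\le C\gamma,\qquad\text{where }\bar a(t)=(\tilde a)_{K\cap B_r(y)}(t).\tag{13}$$

Put $q=(p+2)/2$ and $\omega=e^{\phi\circ\Phi}$. Each set $K\cap B_r(y)$ lies in a subcube of $K$ of comparable measure. So (5) and (F2) give $[\omega]_{A_{p/q}(D)}\le C$ when $\gamma$ is small.

**Oscillation estimate.** Let $L\ge4$. Take $\varepsilon\in(0,1)$ so small that $2L\varepsilon$ is less than the distance from $\Phi^{-1}(O\cap\Omega)$ to the faces of $K$ other than $\{y_n=0\}$. Put

$$E=|H|+\varepsilon|g|+\varepsilon^{-1}|v|,\qquad M_qf=(M|f|^q)^{1/q}.$$

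We claim that, whenever $z\in Q_r$,

$$\operatorname{osc}_{Q_r}\nabla v\le\big(CL^{-1/2}+C_L\gamma^{\frac12-\frac1q}\big)M_q(\nabla v)(z)+C_LM_qE(z),\tag{14}$$

where $C_L$ depends only on $n,p,\kappa,L$.

If $r\ge\varepsilon$, this follows from Caccioppoli's inequality:

$$(|\nabla v|^2)_{Q_r}\le C\big(|H|^2+|g||v|+r^{-2}v^2\big)_{Q_{2r}}\le C(E^2)_{Q_{2r}}.$$

Let $r<\varepsilon$. We may assume that $v$ is not identically zero on $Q_r$. Then the base of $Q=Q_{Lr}$ is $B_{Lr}(y)\cap\mathbb R^n_+$. Let $\bar a(t)$ be the average of $\tilde a$ over this base. Let $v_1$ be the energy solution of

$$\partial_tv_1-\operatorname{div}(\bar a\nabla v_1)=\operatorname{div}\big(H+(\tilde a-\bar a)\nabla v\big)+g\quad\text{in }Q$$

with zero parabolic boundary values. The energy inequality, Hölder's inequality, the boundedness of $\tilde a$ and (13) give

$$\begin{aligned}(|\nabla v_1|^2)_Q^{1/2}&\le C\big(|H|^2+|\tilde a-\bar a|^2|\nabla v|^2+L^2r^2g^2\big)_Q^{1/2}\\&\le C_LM_qE(z)+C\gamma^{\frac12-\frac1q}M_q(\nabla v)(z).\end{aligned}$$

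Lemma 6, rescaled, applies to $v-v_1$ and gives

$$\operatorname{osc}_{Q_r}\nabla(v-v_1)\le CL^{-1/2}(|\nabla(v-v_1)|^2)_Q^{1/2}.$$

Also $\operatorname{osc}_{Q_r}\nabla v_1\le C_L(|\nabla v_1|^2)_Q^{1/2}$. These three bounds prove (14).

**Conclusion.** By (14) and (F3), with norms in $L^p(D,\omega)$,

$$\|\nabla v\|\le\big(CL^{-1/2}+C_L\gamma^{\frac12-\frac1q}\big)\|\nabla v\|+C_L\|E\|.$$

The norms are finite because $\phi$ is bounded. Choose $L$ large and then $\gamma$ small, both in terms of $n,p,\kappa$ only, to get $\|\nabla v\|\le C\|E\|$. In the original variables this yields

$$\int\zeta_j^p|\nabla u|^pe^\phi\le C\int\zeta_j^p|G|^pe^\phi+N\int\big(\varepsilon^p|G|^p+\varepsilon^p|\nabla u|^p+\varepsilon^{-p}|u|^p\big)e^\phi,$$

where $N$ does not depend on $\varepsilon$ or $S$. Sum over $j$ and use $\sum\zeta_j^p=1$. Then choose $\varepsilon$ so small that the total coefficient of $\int|\nabla u|^pe^\phi$ on the right is at most $1/2$, and absorb that term. The coefficient of $\int|G|^pe^\phi$ is then at most $2C+1$, which depends only on $n,p,\kappa$. ∎

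## References

[BBDL] A. Kh. Balci, S.-S. Byun, L. Diening, H.-S. Lee, *Global maximal regularity for equations with degenerate weights*, arXiv:2201.03524.

[BDGP] A. Kh. Balci, L. Diening, R. Giova, A. Passarelli di Napoli, *Elliptic equations with degenerate weights*, SIAM J. Math. Anal. 54 (2022), 2373–2412.

[BW] S.-S. Byun, L. Wang, *Parabolic equations in Reifenberg domains*, Arch. Ration. Mech. Anal. 176 (2005), 271–301.

[CK] J. Choi, D. Kim, *Weighted $L_{p,q}$-estimates for higher order elliptic and parabolic systems with $\mathrm{BMO}_x$ coefficients on Reifenberg flat domains*, arXiv:1705.02632.

[CMP] D. Cao, T. Mengesha, T. Phan, *Weighted $W^{1,p}$-estimates for weak solutions of degenerate and singular elliptic equations*, Indiana Univ. Math. J. 67 (2018), 2225–2277.

[CRW] R. Coifman, R. Rochberg, G. Weiss, *Factorization theorems for Hardy spaces in several variables*, Ann. of Math. 103 (1976), 611–635.

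[DK1] H. Dong, D. Kim, *On the $L_p$-solvability of higher order parabolic and elliptic systems with BMO coefficients*, Arch. Ration. Mech. Anal. 199 (2011), 889–941.

[DK2] H. Dong, D. Kim, *On $L_p$-estimates for elliptic and parabolic equations with $A_p$ weights*, Trans. Amer. Math. Soc. 370 (2018), 5081–5130.

[FKS] E. Fabes, C. Kenig, R. Serapioni, *The local regularity of solutions of degenerate elliptic equations*, Comm. Partial Differential Equations 7 (1982), 77–116.

[FP1] J. Fang, T. Phan, *Well-posedness for a class of parabolic equations with singular-degenerate coefficients*, arXiv:2510.20051.

[FP2] J. Fang, T. Phan, *Non-homogeneous parabolic conormal boundary problem with singular-degenerate coefficients*, arXiv:2611.23210.

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[H] P. Hajłasz, *Pointwise Hardy inequalities*, Proc. Amer. Math. Soc. 127 (1999), 417–423.

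[JN] F. John, L. Nirenberg, *On functions of bounded mean oscillation*, Comm. Pure Appl. Math. 14 (1961), 415–426.

[K] N. V. Krylov, *Parabolic and elliptic equations with VMO coefficients*, Comm. Partial Differential Equations 32 (2007), 453–475.

[LSU] O. Ladyzhenskaya, V. Solonnikov, N. Ural'tseva, *Linear and Quasilinear Equations of Parabolic Type*, Amer. Math. Soc., 1968.

[P] T. Phan, *Well-posedness and regularity theory for parabolic equations of Fabes–Kenig–Serapioni type*, arXiv preprint, July 2026.
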